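\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\usepackage[margin=1in]{geometry}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\eps{\epsilon}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\allowdisplaybreaks

\begin{document}
\begin{titlepage}
\vspace{0.5in}
\begin{center}
{\Large \bf Decays of $b$ hadrons and a new four-quark interaction
beyond the leading order in QCD\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3in}

\begin{abstract}
A four-quark interaction $b_R\,u_R \to c_L\,d_L$ interferes with the
standard weak interaction in the total decay rates of $b$ hadrons,
because hadrons do not conserve the chirality of light quarks. This
effect, pointed out by Voloshin, has so far been known in the leading
order of QCD. Here its complete correction of order $\alpha_s$ is
derived in closed form, for all four spin and color structures and with
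the exact dependence on the charm quark mass. The result applies to
mesons and baryons alike, and no penguin or Darwin terms need to be
added to it. The correction is large. It also generates effects that
vanish in the leading order: an interference of the tensor diquark
couplings, and an effect of a sextet diquark on a color-antisymmetric
$bu$ pair. Estimates are given for $\tau(B^+)/\tau(B_d)$, for
$\tau(\Lambda_b)/\tau(B_d)$, and for a shift of all the widths caused by
the quark condensate.
\end{abstract}
\end{titlepage}

\section{Introduction}

The measured ratio $\tau(\Lambda_b)/\tau(B_d)\approx 0.97$ now agrees
with the heavy quark expansion \cite{baryons}. When the experimental
value was still near 0.8, Voloshin \cite{v} observed that the ratio is
particularly sensitive to a new interaction of the form
\beq
(\bar c_L\,\Gamma\, b_R)(\bar d_L\,\Gamma' u_R)~.
\label{chir}
\eeq
Such a term enters the decay rate of a free $b$ quark only
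quadratically. It enters the spectator effects linearly, through
operators that flip the chirality of the $u$ quark. He calculated this
linear term in the leading order (LO) of QCD at $m_c=0$, and estimated
that it could increase the $\Lambda_b$ width by about 5\%. The mechanism
has outlived the original puzzle. The rates of color-allowed nonleptonic
$B$ decays disagree with QCD factorization \cite{puzzle}, and lifetimes
are used to constrain the new $b\to c\bar u d$ interactions that might
be responsible.

The closest later work is that of Lenz, M\"uller, Piscopo and Rusov
\cite{lmpr}, who found the LO spectator effects, with $m_c\neq0$, for
all twenty $b\to c\bar ud$ operators. The remaining LO terms through
$m_b^{-3}$ are given in Ref.~\cite{lang}. The meson matrix elements of
the chirality-flipping operators, and their anomalous dimensions, are
given in Ref.~\cite{black}. Corrections of order $\alpha_s$ with general
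new operators have been calculated for charmless decays of a free quark
\cite{mmpv}. For the spectator effects, however, the next-to-leading
order (NLO) \cite{cflm,nlo} and the order after it \cite{nnlo} are, to
my knowledge, available only for the standard $V-A$ interaction. Without
the NLO term the renormalization scheme of the matrix elements cannot be
matched to that of their coefficients.

In this paper the NLO term is calculated for the interference of the
most general interaction (\ref{chir}) with the standard one. The
two-loop calculation is short when both interactions are written as
products of diquark currents. The standard current is then a Lorentz
scalar, and the dependence on the spin of the $bu$ pair is confined to a
few simple diagrams.

Sect.~2 contains the derivation, the result, which is
eqs.~(\ref{k0}) and (\ref{k1}), and its checks. Numerical estimates,
which also require assumptions about hadronic matrix elements, are given
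in Sect.~3. Sect.~4 contains a discussion and a summary.

\section{Interference effects in decays of $b$ hadrons}

With $V=V_{cb}V_{ud}^*$, the standard and the new interactions together
are
\begin{align}
L=\frac{4G_FV}{\sqrt2}\Big[&C\,(\bar c\gamma_\mu P_Lb)(\bar d\gamma^\mu P_Lu)
+c_S\,(\bar cP_Rb)(\bar dP_Ru)\nonumber\\
&+c_T\,(\bar c\sigma_{\mu\nu}P_Rb)(\bar d\sigma^{\mu\nu}P_Ru)\Big]+h.c.
\label{l1}
\end{align}
Each coefficient is a color matrix $A=\alpha+\beta P$. The unit matrix
joins $b$ to $c$ and $u$ to $d$, and $P$ exchanges the two colors. All
such matrices commute, and their eigenvalues on the sextet and the
antitriplet are $A_\pm=\alpha\pm\beta$. The $C_\pm$ are the usual real
coefficients, while $c_S$ and $c_T$ may be complex.

Let $\tilde u=\overline{u^c}$ and
$\gamma^{\mu\nu}=[\gamma^\mu,\gamma^\nu]/2=-i\sigma^{\mu\nu}$, and define
the diquark currents $X_{L,R}=\tilde uP_{L,R}b$ and
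$X^{\mu\nu}_{L,R}=\tilde u\gamma^{\mu\nu}P_{L,R}b$. A Fierz
transformation gives
\beq
L=\frac{8G_FV}{\sqrt2}\Big[(\bar cP_Rd^c)\,(C X_L-s X_R)
-\frac t4\,(\bar c\gamma_{\mu\nu}P_Rd^c)\,X_R^{\mu\nu}\Big]+h.c.~,
\label{l2}
\eeq
where $s=c_S/4-3c_T$ and $t=-c_S/4-c_T$. In terms of the constants of
Ref.~\cite{v},
\beq
s_\pm=\tfrac12\,[h_1-3h_2\pm(h_3-3h_4)]~,\qquad
t_\pm=-\tfrac12\,[h_1+h_2\mp(h_3+h_4)]~.
\eeq
Tree exchange of a sextet or an antitriplet scalar gives only $s_+$ or
only $s_-$, respectively.\footnote{The antitriplet thus corresponds to
$h_1=-h_2=-h_3=h_4$. The relation quoted for it in Ref.~\cite{v}
describes a pure $t_-$ coupling.}

\subsection{The operators and the leading order}

The width of a hadron is the expectation value of the absorptive part
$L_{eff}$ of the correlator of two interactions, with the states
normalized nonrelativistically. We need the part $\delta L_{eff}$ that
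is linear in $s$ and $t$, at $m_u=m_d=0$.

Perturbative QCD conserves the numbers of $u_L$ and $u_R$ quarks
separately. The $u_R$ line entering the new vertex and the $u_L$ line
leaving the standard vertex must therefore both be external. Hence, to
all orders in $\alpha_s$, there is no contribution of two-quark
operators, of the Darwin operator, or of penguin operators. At order
$m_b^{-3}$ rotational invariance leaves only
\beq
O_S=(\bar b_vb_v)(\bar uP_Ru)~,\qquad
O_T=\tfrac12(\bar b_v\sigma_{\mu\nu}b_v)(\bar u\sigma^{\mu\nu}P_Ru)~,
\eeq
where $b_v$ is the static field. The combinations $O_0=(O_S-O_T)/4$ and
$O_1=(3O_S+O_T)/4$ project on spin 0 and spin 1 of the $bu$ pair. Thus
\beq
\delta L_{eff}=N\,(K_0O_0+K_1O_1)+h.c.~,\qquad
N=\frac{4G_F^2|V|^2m_b^2}{\pi}\,(1-\rho)^2~.
\label{leff}
\eeq
Here $\rho=m_c^2/m_b^2$, and the masses are pole masses. The $K_J$ are
color matrices: $KO$ stands for $K_+O^++K_-O^-$, where $O^\pm$ contains
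the projector $(1\pm P)/2$.

In the rest frame of the hadron the Fierz identity gives
\beq
X_L^\dagger X_R=-O_0~,\quad
Q_m\equiv\tfrac12X_L^{ij\dagger}X_R^{ij}=-O_1~,\quad
Q_e\equiv X_L^{0i\dagger}X_R^{0i}=O_1~.
\label{qem}
\eeq
The last two relations follow from the first, since $\gamma^{ij}$ is a
spin matrix up to a phase, while $\gamma^{0i}$ has an extra factor
$\gamma_5$. For two currents of the same chirality one has instead
$Q_e=Q_m$.

In the LO the $cd$ pair supplies the factor $2p_cp_d=m_b^2(1-\rho)$ and
the phase space $(1-\rho)/8\pi$. The tensor coupling drops out, because
no antisymmetric tensor can be made from the total momentum. Therefore
$K_0=Cs$ and $K_1=0$. For hyperons at $\rho=0$ this is the formula of
Ref.~\cite{v}. For the $B^-$, factorization gives
\beq
\langle O_S^\pm\rangle=\tfrac13\langle O_T^\pm\rangle
=\frac{f_B^2m_B}{8}\,\Big(\frac23,\,-\frac13\Big)~,
\label{fact}
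\eeq
so that $\delta\Gamma(B^-)=-(Nf_B^2m_B/24)\,{\rm Re}\,(2C_+s_+-C_-s_-)$,
in agreement with Ref.~\cite{lmpr}.\footnote{Ref.~\cite{v} has
$(2C_+-C_-)s_+$ in place of $2C_+s_+$. The product $C_-s_+$ is forbidden
in the LO by conservation of color.}

\subsection{Rules for the gluon corrections}

We set $m_b=\mu=1$ and use the notation
\begin{gather}
a=\frac{\alpha_s}{4\pi}~,\quad y=1-\rho~,\quad \ell=\ln\rho~,\quad
\ell_1=\ln y~,\quad \Lambda=2\,{\rm Li}_2(\rho)+\ell\,\ell_1~,\nonumber\\
\phi=\frac{1-3\rho}{2y}-\frac{\rho^2\ell}{y^2}~,\qquad
\chi=2\ell_1-3+\phi~,\qquad \psi=3+\phi+\frac{2y\ell_1}{\rho}~.
\end{gather}
As in Refs.~\cite{cflm,nlo}, the coefficients are found from the forward
amplitude $bu\to b'u'$, with the $b$ quark on shell at momentum $p$ and
the $u$ quark at zero momentum. We use the Feynman gauge and
$D=4-2\eps$ dimensions. The loops of the static theory are then
scaleless, and only its counterterms remain. All contributions below are
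divided by $a$ and by the $D$-dimensional Born factor.

Let $T_1$ and $T_2$ be the color generators on the $bc$ and $ud$ lines.
Exchange of a gluon within the pair $bu$ or $cd$ gives
$\kappa=T_1^aT_2^a$, with $\kappa_+=1/3$ and $\kappa_-=-2/3$. The
exchanges $bc$, $ud$, $bb'$, $uu'$ turn the color matrix $A$ that they
enclose into $\cD(A)=T_1^aAT_1^a$. The exchanges $bd$, $uc$, $bu'$, $ub'$
turn it into $\cE(A)=T_2^aAT_1^a$. Since $T_1P=PT_2$,
\beq
\cD(A)+\cE(A)=(C_F+\kappa)A~,\qquad
\cD(A)-\cE(A)=(C_F-\kappa)\hat A~,
\label{col}
\eeq
where $\hat A_\pm=A_\mp$ and $C_F=4/3$.

Absorption of a gluon of momentum $k$ inserts $-gT^aV^\mu$ between a
spinor and the vertex (\ref{l2}). With $\Sigma^\mu=\gamma^{\mu\nu}k_\nu$,
\beq
V_b=\frac{2p+k-\Sigma}{k^2+2pk},\quad V_u=\frac{k+\Sigma}{k^2},\quad
V_c=\frac{2p_c-k-\Sigma}{k^2-2p_ck},\quad
V_d=\frac{2p_d-k+\Sigma}{k^2-2p_dk}.
\label{vert}
\eeq
We call $\Sigma$ the spin term and the rest the convection term. A
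virtual exchange gives $\int_kV_i(k)\cdot V_j(-k)/k^2$, where
$\int_k=e^{\gamma_E\eps}\int d^Dk/(i\pi^{D/2})$.

The only ultraviolet pole with a nontrivial Dirac structure comes from
two spin terms. It has the form
\beq
\pm\frac1{4\eps}\,\gamma^{\mu\nu}\otimes\gamma_{\mu\nu}~.
\label{ss}
\eeq
We subtract it as it stands, without reducing the matrices. All other
poles are subtracted minimally. A renormalized one-loop amplitude is
then a sum of ultraviolet-finite integrals multiplying Dirac structures
that can be taken in four dimensions. So, much as in dimensional
reduction \cite{acmp}, the Fierz relations (\ref{l2}) and (\ref{qem})
hold at one loop. The conversion to other schemes is given in Sect.~2.6.

For a real gluon of momentum $k$, let $x_c=2p_ck$, $x_d=2p_dk$,
$x=x_c+x_d$ and $n=2p_cp_d=y-x$. With $x_d=zxn/(1-x)$, the three-body
phase space in our normalization is
\beq
\langle f\rangle=\frac{e^{\gamma_E\eps}}{\Gamma(1-\eps)\,y^{2-2\eps}}
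\int_0^y\!dx\,\frac{(xn)^{1-2\eps}}{(1-x)^{1-\eps}}
\int_0^1\!\frac{dz}{[z(1-z)]^{\eps}}\;f~.
\label{ps}
\eeq

If the gluon joins an incoming and an outgoing line, the $cd$ pair enters
through its Born rate at $\sigma=(p+k)^2$. Relative to $\sigma=1$ this
rate is
\beq
r(\sigma)=\frac{(\sigma-\rho)^2}{\sigma y^2}~,\qquad
\int_\rho^1r\,d\sigma=\phi~,\qquad\int_\rho^1r\,\sigma\,d\sigma=\frac y3~.
\eeq
The $u$ propagators raise the order of the pole at $k^2=0$. The cut of
such a pole follows by differentiating the two-body phase space with
respect to the gluon mass squared:
\beq
\frac{f(k^2)}{(k^2)^{j+1}}\ \to\ -\frac1{1-2\eps}\int_\rho^1 d\sigma\,
r(\sigma)\,\frac1{j!}\,\frac{\partial^j}{\partial(k^2)^j}
\Big[f\,\lambda^{1/2-\eps}\Big]_{k^2=0}~,
\label{cut}
\eeq
where $\lambda=4{\bf k}^2=(1-\sigma)^2-2(1+\sigma)k^2+k^4$. Only a simple
pole in $\eps$ arises here, and it comes from $\sigma=1$. The $O(\eps)$
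part of $r$ vanishes at that point and is not needed.

\subsection{The scalar coupling: spin 0}

Consider the terms bilinear in $C$ and $s$. A single spin term on an
external line turns $X$ into $X^{\mu\nu}$, and drops out for lack of an
antisymmetric tensor. Two spin terms at different weak vertices
contribute to spin 1 and are treated in the next subsection. All other
terms multiply $X_L^\dagger X_R$. Their traces over the $cd$ loop contain
at most three independent momenta, so $\gamma_5$ plays no role.

Denote by $I_{ij}$ the sum of the cuts of the diagram with a gluon
between lines $i$ and $j$, without its color factor. The on-shell wave
function factors are $\delta Z_b=-3/\eps-4$,
$\delta Z_c=\delta Z_b+3\ell$ and $\delta Z_{u,d}=0$. The correction to
the diquark vertex is
\beq
I_{bu}=-\int_k\frac{2pk+Dk^2}{k^4(k^2+2pk)}=-\frac3\eps-4~.
\eeq
The $uu'$ and $bu'$ diagrams both have the integrand $1/k^4$. For the
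$bb'$ diagram one has $j=0$ and $f=2(1+\sigma)/(1-\sigma)^2$ in
eq.~(\ref{cut}). Hence
\beq
I_{uu'}=I_{bu'}=H\equiv\int_\rho^1\frac{r\,(1+\sigma)\,d\sigma}
{(1-\sigma)^{1+2\eps}}=-\frac1\eps+\chi~,\qquad I_{bb'}=4-2H~.
\eeq
The convection term of the $u$ quark is longitudinal. When attached to
$c$ or $d$, it gives by the Ward identity the difference of the Born
loops at momenta $p$ and $p+k$. The first of these multiplies a
scaleless integral, so $I_{uc}=I_{ud}=-H$.

The virtual $bc$ and $bd$ exchanges are expressed through the vector
$P_f=wp+(1-w)p_f$, for which $P_c^2=\rho+yw$ and $P_d^2=w(y+\rho w)$:
\beq
v_f=\frac1\eps+2+e^{\gamma_E\eps}\,\Gamma(1+\eps)\int_0^1
\frac{dw}{(P_f^2)^{1+\eps}}\Big[\frac{2pp_f}{\eps}+\frac{2n_f}{1-2\eps}\Big]~.
\eeq
Here $2pp_c=1+\rho$, $2pp_d=y$, $n_c=1$ and $n_d=y+\rho w$. The integrals
are
\begin{align}
v_c&=\frac{1+\rho}{y}\Big(\frac{\ell^2}2-\frac\ell\eps\Big)
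+\frac1\eps+2-\frac{2\ell}y~,\nonumber\\
v_d&=-\frac1{\eps^2}+\frac{2\ell_1-1}\eps-2\ell_1^2+2\ell_1
-2\,{\rm Li}_2(\rho)-\frac{\pi^2}{12}-2~.
\end{align}
Adding the real emission that follows from eq.~(\ref{vert}), one finds
\begin{align}
I_{bc}&=v_c+\Big\langle\frac{2[(1+\rho)y-x]}{x\,x_c}-\frac{n+2\rho}x\Big\rangle
\nonumber\\
&=\frac1\eps+1+\phi+\frac2y+\frac{2(1+\rho)}y\Big(\Lambda-\frac{\pi^2}3\Big)
+\frac{2\rho\ell}{y^2}~,\nonumber\\
I_{bd}&=v_d+\Big\langle\frac{2yn}{x\,x_d}-\frac{n+2\rho}x\Big\rangle
=\frac1\eps+3+\phi-\frac{2\pi^2}3-2\Lambda-2\ell_1-\frac{2\rho\ell}y~,
\nonumber\\
I_{cc}&=\delta Z_c+\Big\langle(2-2\eps)\frac{x_d}{x_c}
-\frac{4\rho(y-x_c)}{x_c^2}\Big\rangle\nonumber\\
&=-\frac1\eps-4\ell_1-\frac{5+9\rho}{2y}-\frac{\rho(12-5\rho)\ell}{y^2}~,
\nonumber\\
I_{dd}&=\Big\langle(2-2\eps)\frac{x_c}{x_d}\Big\rangle=H~.
\label{ii}
\end{align}

The last diagram, $I_{cd}$, is taken from a known result \cite{broad}.
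Consider the $\overline{\rm MS}$ color-singlet scalar current made of a
massless quark and a quark of pole mass $\sqrt\rho$. Its spectral density
at $q^2=\mu^2=1$ is the Born one times $1+aC_FR$, where
\beq
R=17+4\Lambda-(10-4\rho)\ell_1-\frac{4\rho(2-\rho)}y\,\ell~.
\eeq
In our notation this means $I_{cc}+I_{dd}-I_{cd}=6/\eps+R$.

With $M=Cs$, the sum of all these diagrams is
\begin{align}
&M\,[C_F(\delta Z_b+I_{cc}+I_{dd})+\kappa(I_{cd}+2I_{bu})]
+\cD(M)(I_{bb'}+H)+2\,\cE(M)H\nonumber\\
&+[C\cD(s)+s\cD(C)](I_{bc}-H)+[C\cE(s)+s\cE(C)](I_{bd}-H)~.
\end{align}
At each weak vertex the convection poles cancel against the field
renormalization. The subtraction (\ref{ss}) leaves the counterterm
$\kappa D(D-1)/(2\eps)=\kappa(6/\eps-7)$ per vertex. Adding it and using
eq.~(\ref{col}), one obtains
\begin{align}
&M\,[(C_F+\kappa)W-4C_F-\kappa(22+R)]
+\tfrac12(C_F-\kappa)(C\hat s+\hat Cs)\,U\nonumber\\
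&+(4-3\chi)\,\cD(M)+\frac3\eps\,[\cD(M)-C_FM]~,
\label{spin0}
\end{align}
where $W=I_{cc}+I_{dd}+I_{bc}+I_{bd}$ and $U=I_{bc}-I_{bd}$ are finite:
\begin{align}
W&=\frac{4\rho\Lambda+2-10\rho-4\pi^2/3}{y}-4\ell_1
-\frac{4\rho(3-\rho)}{y^2}\,\ell~,\nonumber\\
U&=\frac{4\Lambda+2\rho-4\pi^2\rho/3}{y}+2\ell_1
+\frac{2\rho(2-\rho)}{y^2}\,\ell~.
\end{align}
The remaining pole in eq.~(\ref{spin0}) is the familiar `hybrid' one
\cite{sv}. It is removed by the renormalization of $O_0$.

\subsection{The scalar coupling: spin 1}

The spin terms of the $b$ and $u$ lines at one vertex add up to
$X^{\mu\nu}k_\nu\,[T_2/k^2+T_1/(1-\sigma)]$. After averaging over the
direction of ${\bf k}$,
\beq
X_L^{\mu\nu\dagger}k_\nu\,X_{R\,\mu\alpha}k^\alpha\ \to\
-k^2Q_e-\frac\lambda4\,\frac{(D-2)Q_e+2Q_m}{D-1}~.
\eeq
The rule (\ref{cut}) then gives
\begin{align}
bb':&\quad \tfrac16\,(Q_e+Q_m)\,(\phi-y/3)\;\cD(M)~,\nonumber\\
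bu'+ub':&\quad \big[(Q_e-Q_m)\,\phi-(Q_e+Q_m)\,y/3\big]\;\cE(M)~,
\label{spin1}\\
uu':&\quad \big[\tfrac12(Q_m-Q_e)H+\tfrac12Q_e-(Q_e+Q_m)\,y/6\big]\;\cD(M)~,
\nonumber
\end{align}
in the normalization where the Born term is $MX_L^\dagger X_R$. The pole
in $H$ multiplies
$Q_m-Q_e=\frac12X_L^{\mu\nu\dagger}X_{R\,\mu\nu}$, which is the structure
(\ref{ss}), and is removed by the corresponding counterterm of $O_0$. By
eq.~(\ref{qem}), the finite contribution to $K_1/a$ is
\beq
(\chi-\tfrac12)\,\cD(M)-2\phi\,\cE(M)~.
\eeq
The terms with $Q_e-Q_m$ vanish for the standard interaction. They
therefore cannot be extracted from the results of
Refs.~\cite{cflm,nlo}.

\subsection{The tensor coupling}

The correlator of the scalar and tensor $cd$ currents vanishes. So the
only diagrams bilinear in $C$ and $t$ are those in which the gluon joins
an external line to $c$ or $d$, and only the spin term of the external
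line contributes. The integrals below show that these diagrams are
infrared finite. After the subtraction (\ref{ss}) they can thus be
evaluated in four dimensions. There are two cases.

If the external line belongs to the tensor vertex, the standard vertex
selects spin 0. The scalar part of the $bu$ string is extracted by
\beq
\tfrac14\gamma_{\mu\nu}P_R\cdot\tfrac12{\rm Tr}\,
[\gamma^{\mu\nu}\Sigma^\alpha P_R]=-\Sigma^\alpha P_R~.
\eeq
The tensor vertex becomes $(\bar c\,\Sigma^\alpha P_Rd^c)X_R$, with the
factor $1/(k^2+2pk)$ for the $b$ line and $-1/k^2$ for the $u$ line. Call
the resulting coefficients of $X_L^\dagger X_R$ by the name $Y_{ij}$.

If the external line belongs to the standard vertex, both currents have
spin 1. The rotational average of their product is $Q_m/3$ times
$g^{\mu\alpha}g^{\nu\beta}-g^{\mu\beta}g^{\nu\alpha}$, plus the dual term
required by their chirality. On contraction with $\gamma_{\mu\nu}P_R$ the
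dual term doubles the result. The tensor vertex again becomes
$\bar c\,\Sigma^\alpha P_Rd^c$, now with the factors $-1/(k^2+2pk)$ and
$1/k^2$, and with $k$ entering the loop at the other vertex. Call the
coefficients of $Q_m/3$ by the name $Z_{ij}$.

The algebra requires only
$\Sigma_\alpha\Sigma^\alpha=-3k^2$,
$\gamma_\alpha\Sigma^\alpha=3\slashed k$ and
$\Sigma_\alpha\slashed q\Sigma^\alpha=4(qk)\slashed k-k^2\slashed q$.
For the $b$ line the subtracted loop integrals are
\beq
\int_k\frac{\{k^\mu,\ k^\mu k^\nu\}}{k^2(k^2+2pk)(k^2+2p_fk)}
=\int_0^1\!dw\,\Big\{\frac{P_f^\mu}{P_f^2},\
\frac{g^{\mu\nu}}4(1-\ln P_f^2)-\frac{P_f^\mu P_f^\nu}{2P_f^2}\Big\}.
\eeq
The virtual and real cuts then give
\begin{align}
Y_{bc}&=\int_0^1\!dw\Big[3\ln P_c^2-\frac32-\frac{yw}{P_c^2}\Big]
+\Big\langle\frac{n+2\rho+2x_d}x-\frac{2\rho}{x_c}\Big\rangle
=-\frac32-6\phi~,\nonumber\\
Y_{bd}&=-\int_0^1\!dw\Big[3\ln P_d^2-\frac32-\frac{yw}{P_d^2}\Big]
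-\Big\langle\frac{n+2x_c}x\Big\rangle=\frac92-3\phi+\psi~,\nonumber\\
Z_{bc}&=\int_0^1\!dw\Big[\frac{yw-\rho}{P_c^2}-\frac12\Big]
-\Big\langle\frac{n+2\rho}x-\frac{2\rho}{x_c}\Big\rangle
=3\phi-\frac32~,\nonumber\\
Z_{bd}&=\int_0^1\!dw\Big[\frac32-\frac{2yw}{P_d^2}\Big]
+\Big\langle\frac nx\Big\rangle=\psi-\frac32~.
\end{align}
The averages used here are
$\langle n/x\rangle=\langle2x_c/x\rangle=\phi$ and
\beq
\Big\langle\frac{n+2\rho}x-\frac{2\rho}{x_c}\Big\rangle
=\Big\langle\frac{2x_d}x\Big\rangle
=\frac{1+5\rho}{2y}+\frac{\rho(2+\rho)\ell}{y^2}~.
\eeq

The $u$ quark carries no momentum. Its gluon loop therefore depends only
on the momentum $l$ of the line, of mass $m$, to which the gluon is
attached:
\beq
\int_k\frac{\{k^\mu,\ k^\mu k^\nu\}}{k^4[(l+k)^2-m^2]}
=\int_0^1\frac{w\,dw}{m^2-wl^2}\,\{l^\mu,\ -(1-w)\,l^\mu l^\nu\}
+\{0,\ g^{\mu\nu}f_g\}~,
\eeq
with $f_g=-\frac12\int_0^1 w\,dw\,\ln[(1-w)(m^2-wl^2)]$ after subtraction.
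The effect of the loop is to multiply $\slashed l/(l^2-m^2)$ in the Born
diagram by a function of $l^2$.

In the spin-1 case $f_g$ drops out by chirality. The rest is
\beq
\mp3\int_0^1w\,dw\,\frac{(l^2-m^2)-(1-w)\,l^2}{m^2-wl^2}=\pm\frac32~,
\eeq
with the upper sign for $c$ and the lower one for $d$. Thus
$Z_{uc}=-Z_{ud}=3/2$.

In the spin-0 case the function is
\beq
\pm3\Big\{\frac32-\int_0^1dw\Big[\ln(m^2-wl^2)
+\frac{w(m^2-l^2)}{m^2-wl^2}\Big]\Big\}~.
\eeq
For the $c$ line, the pole and the cut in $l^2$ give
\beq
Y_{uc}=3\Big[\frac52-\ell-\int_\rho^1d\sigma\,\frac{(1-\sigma)^2}{y^2}\,
\frac{\sigma+\rho}{\sigma^2}\Big]=\frac{15}2+3\phi~.
\eeq
For the $d$ line the function is $3\ln(-l^2)-9/2$. The massless
self-energy multiplies the same propagator by $\ln(-l^2)-1-1/\eps$, and
by eq.~(\ref{ii}) this produces $H$. So $\ln(-l^2)$ produces $\chi+1$,
and $Y_{ud}=3\chi-3/2$.

The tensor terms in $K_0/a$ and $3K_1/a$ are, respectively,
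\begin{align}
&C\,[(Y_{bc}+Y_{ud})\,\cD(t)+(Y_{bd}+Y_{uc})\,\cE(t)]~,\nonumber\\
&t\,[(Z_{bc}+Z_{ud})\,\cD(C)+(Z_{bd}+Z_{uc})\,\cE(C)]~.
\end{align}

\subsection{The coefficients at order $\alpha_s$}

In naive dimensional regularization (NDR) the matrices in
eq.~(\ref{ss}) are reduced before the pole is subtracted. A diagram then
differs from ours by the $O(\eps)$ part of that reduction. For a gluon
that spans a bilinear with the Dirac matrix $\Gamma$,
\beq
\gamma^{\mu\nu}\,\Gamma\,\gamma_{\nu\mu}
=\{12-14\eps,\ -6\eps,\ -4+2\eps\}\,\Gamma
\quad\hbox{for}\quad\Gamma=\{1,\ \gamma_\alpha,\ \sigma_{\alpha\beta}\}~,
\label{bil}
\eeq
so the NDR diagram exceeds ours by $\{-7/2,\,-3/2,\,1/2\}$. In
particular, passing to the ordinary $\overline{\rm MS}$ operators $O_S$
and $O_T$ adds $a\cD(M)/2$ to $K_0$ and $a\cD(M)$ to $K_1$.

With these $\overline{\rm MS}$ operators, and with all quantities
normalized at $\mu=m_b$, the coefficients in eq.~(\ref{leff}) are
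\begin{align}
K_0=Cs+\frac{\alpha_s}{4\pi}\Big\{&Cs\,\big[(C_F+\kappa)W-4C_F-\kappa(22+R)\big]
\nonumber\\
&+\tfrac12(C_F-\kappa)(C\hat s+\hat Cs)\,U
+\big(\tfrac92-3\chi\big)\,\cD(Cs)\nonumber\\
&+C\,\big[(6\ell_1-12-3\phi)\,\cD(t)+(12+\psi)\,\cE(t)\big]\Big\}~,
\label{k0}\\[2mm]
K_1=\frac{\alpha_s}{4\pi}\Big\{&\big(\chi+\tfrac12\big)\,\cD(Cs)-2\phi\,\cE(Cs)
\nonumber\\
&+t\,\big[(\phi-1)\,\cD(C)+\tfrac13\psi\,\cE(C)\big]\Big\}~.
\label{k1}
\end{align}
These two formulas are the main result of the paper.

The couplings $C$, $s$ and $t$ here are those of the scheme (\ref{ss}).
Suppose instead that the Lagrangian (\ref{l1}) is renormalized in NDR,
with the standard prescription \cite{bw} for the $V-A$ operators and with
\beq
\gamma_\mu\gamma_\nu\gamma_\alpha\gamma_\beta\otimes
\gamma^\mu\gamma^\nu\gamma^\alpha\gamma^\beta\ \to\
(64+\xi_1\eps)\,e_0+(16+\xi_2\eps)\,e_2~.
\eeq
Here $e_0=1\otimes1$, $e_2=\gamma_{\mu\nu}\otimes\gamma^{\mu\nu}$, the
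projectors $P_R$ are implied, and $\xi_{1,2}$ are arbitrary. For an
insertion of $e_2$, the $O(\eps)$ part of the spin structure is
$-(\xi_1+16)e_0-(\xi_2+4)e_2$ in the $bu$ and $cd$ diagrams. It is
$-(\xi_1+16)e_0-(\xi_2+20)e_2$ in the $bd$ and $uc$ diagrams. For $e_0$
both parts vanish, and for the $V-A$ operator they are $2$ and $-6$.
Together with eq.~(\ref{bil}) this gives
\begin{align}
C&=C^{\rm NDR}\,[1-a(3C_F+2\kappa)]~,\nonumber\\
c_S&=c_S^{\rm NDR}+a\,\big[-7\cD(c_S)+(8+\xi_1/2)\,(\kappa c_T+\cE(c_T))\big]~,
\label{conv}\\
c_T&=c_T^{\rm NDR}+a\,\big[\cD(c_T)-(2+\xi_2/2)\,\kappa c_T
-(10+\xi_2/2)\,\cE(c_T)\big]~.\nonumber
\end{align}
The result can thus be combined with the known two-loop evolution of the
couplings \cite{bmu}.

For applications it is convenient to write
$K_0O_0+K_1O_1=(k_SO_S+k_TO_T)/4$, with $k_S=K_0+3K_1$ and $k_T=K_1-K_0$.
The poles in eqs.~(\ref{spin0}) and (\ref{spin1}) fix the dependence of
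these coefficients on the normalization point of the operators (cf.\
Ref.~\cite{black}):
\beq
\frac{dk_S}{d\ln\mu^2}=-3aC_F\,k_S~,\qquad
\frac{dk_T}{d\ln\mu^2}=a\,[4\cD(k_T)-3C_Fk_T]~.
\label{rg}
\eeq

\subsection{Comparison with known results}

Three comparisons test the calculation. None of the results involved was
used in the derivation.

The first is with the standard spectator effect. It is obtained from
eqs.~(\ref{spin0}) and (\ref{spin1}) by setting $s=C$ and $Q_e=Q_m$. One
converts both factors $C$ by eq.~(\ref{conv}), and adds $3a\cD(C^2)/2$ to
$K_0$ according to eq.~(\ref{bil}). At $\rho=0$, where $U=0$, the terms
of order $a$ are
\begin{align}
K_0^{(1)}&=-C^2\Big[C_F\Big(8+\frac{4\pi^2}3\Big)
+\kappa\Big(41+\frac{4\pi^2}3\Big)\Big]+13\,\cD(C^2)~,\nonumber\\
K_1^{(1)}&=\tfrac29\,\cD(C^2)-\tfrac23\,\cE(C^2)~.
\end{align}
In the basis of Ref.~\cite{cflm} one has
$B_1^u+\kappa B_3^u=K_0^{(1)}+K_1^{(1)}$ and
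$B_2^u+\kappa B_4^u=2K_1^{(1)}$. This reproduces all twelve coefficients
in eq.~(27) of that paper.

The other two comparisons test the new parts, including their dependence
on $m_c$. In both, the gluon couples to only two of the flavors, and the
quantity considered is $k_S$.

Let the gluon couple only to $u$ and $d$, and take the interaction
$(\bar cP_Rb)(\bar dP_Ru)$, for which $t=-s$. Then $k_S$ is determined by
the coefficient of $\bar uu$ in the correlator of a vector and a scalar
current of massless quarks. The Ward identity forbids any correction to
this coefficient. Indeed,
\beq
I_{dd}+2I_{ud}+I_{uu'}+3\big(\chi-\tfrac12\big)-Y_{ud}-Z_{ud}
-\tfrac32-\tfrac72+\tfrac72=0
\eeq
for all $\rho$. The last three numbers convert the two currents and
$\bar uu$ to $\overline{\rm MS}$.

Finally, let the gluon couple only to $b$ and $d$, and take
$(\bar dP_Rb)(\bar cP_Ru)$, for which $t=s$. Now the standard $b\to d$
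current is contracted with its momentum, and becomes a scalar current
times the running mass. The correction must then be that for the decay of
a heavy quark into a massless quark and a scalar of mass squared $\rho$.
The conversion of the currents adds $-5$, and the ratio of the running
mass to the pole mass adds $-4$. One finds
\begin{align}
&\delta Z_b+I_{dd}+2I_{bd}+I_{bb'}+Y_{bd}+Z_{bd}-9\nonumber\\
&\qquad=9-\frac{4\pi^2}3-4\Lambda-\Big(10-\frac4\rho\Big)\ell_1
-\frac{4\rho\ell}y~.
\end{align}
In units of $aC_F$ this is the known correction to the decay of the top
quark into a charged Higgs boson \cite{cd}.

\section{Numerical estimates}

We take the representative values $m_b=4.8$~GeV, $\rho=0.1$,
$\alpha_s(m_b)=0.215$, $|V|=0.041$, $C_+^{\rm NDR}=0.90$ and
$C_-^{\rm NDR}=1.25$. Then $N=8.3~{\rm ps}^{-1}{\rm GeV}^{-3}$ and
\begin{gather}
\phi=0.417~,\quad\chi=-2.793~,\quad\psi=1.521~,\nonumber\\
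W=-9.59~,\quad U=-0.54~,\quad R=21.75~.
\end{gather}
Keeping $s$ and $t$ in the scheme (\ref{ss}) and expanding to first order
in $\alpha_s$, one finds
\begin{align}
k_S^+&=\phantom{-}0.31\,s_++0.09\,s_--0.04\,t_+-0.21\,t_-&&[\,0.90\,s_+]~,\nonumber\\
k_S^-&=\phantom{-}0.12\,s_++1.58\,s_--0.59\,t_+-0.05\,t_-&&[\,1.25\,s_-]~,\nonumber\\
k_T^+&=-0.48\,s_+-0.15\,s_--0.01\,t_++0.21\,t_-&&[-0.90\,s_+]~,\nonumber\\
k_T^-&=-0.21\,s_+-1.67\,s_-+0.59\,t_+-0.01\,t_-&&[-1.25\,s_-]~.
\label{num}
\end{align}
The LO values are in brackets. The individual entries depend on the
scheme and on the scale. The diagonal sextet coefficients are reduced by
a factor of two to three, so higher orders may matter for them.

The rest of this section relies on models of the matrix elements, and
omits the terms quadratic in $s$ and $t$. The numbers are therefore
estimates and should not be read as experimental limits. The measured
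lifetimes are taken as quoted in Ref.~\cite{lang}.

For mesons we assume the factorization (\ref{fact}) at
$\mu_0\approx1.5$~GeV, where $\eta=\alpha_s(\mu_0)/\alpha_s(m_b)\approx1.6$.
The factor $f_B^2m_B$ is replaced by the square of the static decay
constant. For $f_B=190$~MeV this square is $0.208~{\rm GeV}^3$ at
$\mu=m_b$. By eq.~(\ref{rg}), factorization of $O_S$ is preserved by the
evolution. The parts of $O_T$ with the color structures $1$ and $\kappa$
acquire the factors $\eta^{-16/25}$ and $\eta^{2/25}$. The shift of
$r_B=\tau(B^+)/\tau(B_d)$ is then
\beq
\delta r_B\approx{\rm Re}\,(0.085\,s_+-0.20\,s_-+0.09\,t_+-0.05\,t_-)~.
\label{rb}
\eeq
The LO coefficients with the same matrix elements give
${\rm Re}\,(0.19\,s_+-0.18\,s_-)$. The sensitivity to $s_+$ is thus
roughly halved, and $t_+$ becomes as important as $s_+$.

In the $\Lambda_b$ the light quarks have total spin zero, so only $O_S$
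contributes. Let $x_\pm$ be the difference between the expectation values
of $(\bar b_vb_v)(\bar uu)^\pm$ in $\Lambda_b$ and in $B_d$, in units of
$0.02~{\rm GeV}^3$. The value guessed in Ref.~\cite{v} is $x_+=1$.
Neglecting $\langle O_T\rangle$ in $B_d$, which has no valence $u$ quark,
one finds for $r_\Lambda=\tau(\Lambda_b)/\tau(B_d)$
\beq
\delta r_\Lambda\approx-0.06\,{\rm Re}\,(k_S^+x_++k_S^-x_-)~.
\label{rl}
\eeq
The sample couplings of Ref.~\cite{v} are $s_+=0.6$, $s_-=t_\pm=0$. They
give $\delta r_\Lambda\approx-(1.1\,x_++0.4\,x_-)\%$, well below the
original estimate of 5\%.

A valence quark picture gives $x_+=0$. By the first of
eqs.~(\ref{rg}), this condition is not spoiled by leading logarithms, in
contrast to the case of vector currents. The coupling $s_+$ then has no
LO interference in $\Lambda_b$, and its whole linear effect comes from
the term $0.12\,s_+$ in $k_S^-$.

For a single scalar coupling, eqs.~(\ref{rb}) and (\ref{rl}) give
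\beq
\frac{\delta r_\Lambda}{\delta r_B}\approx
\begin{cases}-0.22\,x_+-0.08\,x_-&\hbox{for }s_+~,\\
\phantom{-}0.03\,x_++0.47\,x_-&\hbox{for }s_-~.\end{cases}
\eeq
The measured $r_B=1.076\pm0.004$ and the standard prediction
$1.081^{+0.014}_{-0.016}$ \cite{egner} leave room for $|\delta r_B|$ up to
about 0.04. For $|x_\pm|\le1$ this corresponds to $|\delta r_\Lambda|$ up
to about 1\% for the sextet and 2\% for the antitriplet. On the other
hand, the meson shift cancels at $s_-\approx0.4\,s_+$, where the baryon
shift in general does not. The two ratios thus probe different
combinations of the couplings.

Unlike the standard four-quark operators, $O_S$ also has a factorizable
part proportional to the vacuum condensate. This part is the same in all
$b$ hadrons. It cancels in lifetime differences, but changes each
nonleptonic width by
\beq
\delta\Gamma=\frac N{12}\,\langle\bar uu\rangle\,{\rm Re}\,(2k_S^++k_S^-)~.
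\eeq
With $\langle\bar uu\rangle\approx-0.023~{\rm GeV}^3$ at $\mu=m_b$,
\beq
\delta\Gamma\,\tau(B_d)\approx
-{\rm Re}\,(0.018\,s_++0.042\,s_--0.016\,t_+-0.011\,t_-)~.
\eeq
For small couplings this exceeds the quadratic correction to the
free-quark rate. The overall nonleptonic rate, and with it the
semileptonic branching ratio, is then linear in the new interaction.

\section{Discussion and Summary}

Eqs.~(\ref{leff}), (\ref{k0}) and (\ref{k1}) give the whole term linear
in the interaction (\ref{chir}) through order $\alpha_s/m_b^3$, for any
hadron with one $b$ quark and light spectators. They extend the LO
results of Refs.~\cite{v,lmpr} for these operators by one order in
$\alpha_s$, without an expansion in $m_c/m_b$. With $V_{ud}$ replaced by
$V_{us}$ they also apply to $b\to c\bar us$ at $m_s=0$.

Several things are not done here. The terms quadratic in the new
couplings, among them the annihilation $B_d\to c\bar u$, remain at LO,
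and so do the other chiral structures of Ref.~\cite{lmpr}. The quadratic
terms are not negligible for couplings as large as the sample value
$s_+=0.6$. The baryon matrix elements $x_\pm$ are not calculated. They
are now defined in a scheme that matches their coefficients, so that a
lattice determination could be used directly. Any specific diquark model
must in addition satisfy the limits from dijet searches \cite{dijet}.

To summarize, the first QCD correction substantially changes the pattern
of the chirality-flipping interference. With all operators normalized at
$m_b$, it suppresses the effect of a sextet scalar coupling and enhances
that of an antitriplet one. It also makes the lifetimes linearly
sensitive to all four couplings instead of two. It should therefore be
included when lifetimes are used to constrain this interaction.

\end{document}
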